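\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[Local equations of the Kimura model]{Local equations of the Kimura 3-parameter model by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Casanellas and Fern\'andez-S\'anchez showed that the Kimura variety of a trivalent tree is a complete intersection of explicit quadrics and quartics near each biologically meaningful point. We give a short proof for the same equations, valid at every point of the variety with non-zero coordinates. We show that every solution of the logarithms of these equations is a sum of functions attached to the edges of the tree. This one inclusion of vector spaces, together with the number of equations, implies that the equations vanish on the variety, determines its dimension, and proves smoothness and local generation.
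\end{abstract}

\section{Introduction}

A Markov model of nucleotide substitution on a tree gives a polynomial map from the parameters to the joint distributions at the leaves. The polynomials that vanish on its image are the \emph{phylogenetic invariants} of the tree. For the 3-parameter model of Kimura \cite{Kim81}, a discrete Fourier transform makes this map monomial \cite{ES93}, and Sturmfels and Sullivant \cite{SS05} described generators for the ideal of invariants of any trivalent tree. They are far more numerous than the codimension of the associated variety $W_n$, where $n$ is the number of leaves.

The main theorem of Casanellas and Fern\'andez-S\'anchez \cite[Theorem 4.5]{CF08} removes this excess locally. It lists $4^{n-1}-6n+8$ binomials of degrees 2 and 4 which, with one linear equation, define $W_n$ as a complete intersection near every biologically meaningful point. The purpose of this note is to give a simpler, self-contained proof (Theorem \ref{main}).

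The proof in \cite{CF08} obtains its ingredients separately. The dimension and smoothness of $W_n$ are derived from a description of $W_n$ as a quotient. The vanishing of the binomials is taken from \cite{SS05}. The rank of their Jacobian matrix is found by induction, starting from the symbolic expansion of a $6\times6$ minor. The quotient description later turned out to be incorrect globally, and has to be replaced by a version on the dense torus (see \cite[\S2.2]{CFM14} and Remark \ref{quotient}).

None of these facts is needed in advance here. We replace each binomial by the linear equation obtained by taking logarithms, and we solve the resulting system. For three leaves, the equations say that three Fourier coefficients are periodic (Lemma \ref{three}). For more leaves, the quadrics express a solution through solutions on smaller trees (Lemma \ref{general}). Everything else follows by counting equations and parameters (Proposition \ref{criterion}).

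The closest later work is by Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek \cite{CFM14}; see also \cite{Mic11}. For any tree and any finite abelian group, they compute the dimension through character lattices and then construct an integral basis of the lattice of relations. Their equations define the variety on the whole torus. The equations of \cite{CF08} are different and do not have this property (Example \ref{signs}), and we do not reprove the theorem of \cite{CFM14}. The extension to equivariant models in \cite{CFM17} also establishes dimension and smoothness first, and refers to \cite{CF08} for the Kimura model on three leaves.

Several of the ideas we use are known. Taking logarithms and then a Fourier transform is the principle of Hadamard conjugation \cite{SSEW93,HPS94}, which in \cite{SSEW93} produces invariants of degree exponential in $n$. Studying binomials through their exponent vectors is standard \cite{ES93,ES96,EZ98,CFM14}. The equations themselves, the induction by removal of a cherry and the final comparison of dimensions come from \cite{CF08}. What this note adds is the reading of the six quartics as periodicity conditions and the reduction of the whole theorem to a single inclusion.

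Section 2 fixes the notation. Section 3 contains the only geometric argument, which applies to any monomial map. In section 4 we recall the equations, solve their logarithms and deduce the theorem.

\section{Preliminaries}

Throughout, $\TT$ is an unrooted trivalent tree with leaves $1,\dots,n$, where $n\ge3$. It has $2n-3$ edges. The nucleotides are identified with the elements
\[
A=(0,0),\quad C=(1,0),\quad G=(0,1),\quad T=(1,1)
\]
of the group $H=\ZZ/(2)\times\ZZ/(2)$. Put
\[
Z_n=\{x\in H^n\mid x_1+\dots+x_n=A\},\qquad \zero=(A,\dots,A),
\]
so that $|Z_n|=4^{n-1}$. For $x\in Z_n$, the \emph{label} $x_e$ of an edge $e$ is the sum of the $x_i$ over the leaves on one side of $e$. Both sides give the same result, since every element of $H$ is its own opposite.

\subsection{Kimura variety}
The model has parameters $P^e_s$, for $e$ an edge and $s\in H$. In the Fourier coordinates $(q_x)_{x\in Z_n}$ it is given by the map
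\[
\varphi:(\C^4)^{2n-3}\longrightarrow\C^{Z_n},\qquad \varphi(P)_x=\prod_e P^e_{x_e}.
\]

\begin{defn}
Let $V$ be the Zariski closure of the image of $\varphi$. The \emph{Kimura variety} of $\TT$ is $W_n=V\cap\{q_\zero=1\}$.
\end{defn}

Setting $P^e_A=1$ on every edge gives a monomial map $\varphi_1:\C^{6n-9}\to\C^{Z_n}$. The next fact is also noted in \cite{CF08}.

\begin{lem}\label{closure}
$W_n$ is the closure of the image of $\varphi_1$.
\end{lem}

\begin{proof}
This closure $X$ is contained in $W_n$. On $U=V\cap\{q_\zero\ne0\}$, the morphism $q\mapsto q/q_\zero$ sends a point $\varphi(P)$ to $\varphi_1((P^e_s/P^e_A)_{e,s})$. Such points are dense in $U$, so the morphism maps $U$ into $X$. It fixes every point of $W_n$, whence $W_n\subseteq X$.
\end{proof}

We call a function $u:Z_n\to\C$ an \emph{edge sum} on $\TT$ if there are functions $t_e:H\to\C$ such that
\begin{equation}\label{edgesum}
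u(x)=\sum_e t_e(x_e)\qquad\text{for all }x\in Z_n.
\end{equation}

\subsection{Biologically meaningful points}
As in \cite{CF08}, the set $(W_n)_+$ of \emph{biologically meaningful points} consists of the points of $W_n$ that are Fourier transforms of probability distributions and have all coordinates $q_x$ real and positive. Our proof uses only that these coordinates are non-zero.

\section{The geometry of a monomial parameterization}

Write $\OO_p$ for the local ring of $\C^N$ at a point $p$. We need the Jacobian criterion in the following form: if $f_1,\dots,f_c$ vanish at $p$ and have linearly independent differentials there, then they form a regular sequence in $\OO_p$, and $\OO_p/(f_1,\dots,f_c)$ is a regular local ring of dimension $N-c$, hence a domain \cite[Theorems 14.2, 14.3 and 17.8]{Mat86}.

To a binomial $q^a-q^b$ in the variables $q_1,\dots,q_N$ we attach its \emph{logarithmic equation}
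\[
\sum_j(a_j-b_j)\,u_j=0,
\]
a linear equation for $u\in\C^N$.

\begin{prop}\label{criterion}
Let $M$ be an $N\times d$ matrix of non-negative integers, and let $X$ be the closure of the image of the map
\[
\psi:\C^d\to\C^N,\qquad \psi(P)_j=\prod_kP_k^{M_{jk}}.
\]
Let $f_i=q^{a_i}-q^{b_i}$, for $1\le i\le N-d$, be binomials such that every common solution of their logarithmic equations lies in the image of $M$.

Then the $f_i$ vanish on $X$, and $\dim X=d$. If $p\in X$ has no zero coordinate, then $X$ is smooth at $p$, and the $f_i$ form a regular sequence generating the ideal of $X$ in $\OO_p$.
\end{prop}

\begin{proof}
Let $B$ be the matrix with rows $a_i-b_i$. It has $N-d$ rows, and $\ker B\subseteq\im M$ by hypothesis, so
\[
d\le\dim\ker B\le\rk M\le d.
\]
Equality holds throughout. Therefore
\begin{equation}\label{exact}
\ker B=\im M,\qquad \rk M=d,\qquad \rk B=N-d.
\end{equation}

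The first equality gives $a_iM=b_iM$. Thus $f_i(\psi(P))=P^{a_iM}-P^{b_iM}=0$, and $f_i$ vanishes on $X$.

The Jacobian matrix of $\psi$ at $(1,\dots,1)$ is $M$. By the second equality, the irreducible variety $X$ has dimension $d$.

At the point $p$ we have $p^{a_i}=p^{b_i}\ne0$, and so
\[
\frac{\partial f_i}{\partial q_j}(p)=p^{a_i}\,B_{ij}\,p_j^{-1}.
\]
This is the matrix $B$ with its rows and columns rescaled, and it has rank $N-d$ by the third equality. Hence the $f_i$ form a regular sequence, and $R=\OO_p/(f_1,\dots,f_{N-d})$ is a regular local domain of dimension $d$. The local ring of $X$ at $p$ is a quotient of $R$ of the same dimension, so it is $R$ itself.
\end{proof}

\section{Local Complete Intersection}

We now recall from \cite{CF08} the list $\EE_n$ of binomials attached to $\TT$, and solve their logarithmic equations. The unknown is a function $u:Z_n\to\C$.

For three leaves, $\EE_3$ consists of the following quartics. Next to each one we record the two letters that occur as first indices. Each of the six pairs of elements of $H$ appears once.
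\begin{align*}
h_1&=q_{AAA}q_{ATT}\,q_{TCG}q_{TGC}-q_{ACC}q_{AGG}\,q_{TAT}q_{TTA} && (A,T)\\
h_2&=q_{TAT}q_{TGC}\,q_{CCA}q_{CTG}-q_{TCG}q_{TTA}\,q_{CAC}q_{CGT} && (T,C)\\
h_3&=q_{CAC}q_{CCA}\,q_{AGG}q_{ATT}-q_{CGT}q_{CTG}\,q_{AAA}q_{ACC} && (C,A)\\
h_4&=q_{GAG}q_{GGA}\,q_{ACC}q_{ATT}-q_{GCT}q_{GTC}\,q_{AAA}q_{AGG} && (G,A)\\
h_5&=q_{CAC}q_{CTG}\,q_{GCT}q_{GGA}-q_{CCA}q_{CGT}\,q_{GAG}q_{GTC} && (C,G)\\
h_6&=q_{TAT}q_{TCG}\,q_{GGA}q_{GTC}-q_{TGC}q_{TTA}\,q_{GAG}q_{GCT} && (T,G)
\end{align*}
For $s\ne A$, let $\chi_s$ be the character of $H$ equal to $1$ on $\{A,s\}$ and to $-1$ elsewhere. Reading off the exponents, the logarithmic equation of the quartic marked $(x,x')$ is
\begin{equation}\label{period}
\sum_{y\in H}\chi_s(y)\,u(x,y,x+y)=\sum_{y\in H}\chi_s(y)\,u(x',y,x'+y),
\end{equation}
where $s=x+x'$.

\begin{lem}\label{three}
Every solution of the logarithmic equations of $\EE_3$ is an edge sum.
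\end{lem}

\begin{proof}
For each $x$, expand in the orthogonal basis $1,\chi_C,\chi_G,\chi_T$ of functions of $y$:
\[
u(x,y,x+y)=c(x)+\sum_{s\ne A}c_s(x)\chi_s(y).
\]
Equations \eqref{period} say that $c_s(x)=c_s(x+s)$ for all $x$ and all $s\ne A$. So $c_s(x)$ depends only on the sign $\chi_s(x)$, that is, $c_s=\alpha_s+\beta_s\chi_s$ for some constants $\alpha_s,\beta_s$. Then
\[
u(x,y,x+y)=c(x)+\sum_{s\ne A}\alpha_s\chi_s(y)+\sum_{s\ne A}\beta_s\chi_s(x+y),
\]
and $x$, $y$, $x+y$ are the labels of the three edges.
\end{proof}

Now let $n\ge4$. Number the leaves so that $n-1$ and $n$ form a cherry, that is, are adjacent to the same node $m$. Deleting them leaves a trivalent tree $\TT'$ in which $m$ is the leaf numbered $n-1$. The list $\EE_n$ is made of three parts, $J(3)$, $J(n-1)$ and $K$.

\subsection*{Generators from smaller trees}
The list $J(3)$ is obtained from $\EE_3$ by the substitution $q_{xyz}\mapsto q_{xA\dots Ayz}$. The list $J(n-1)$ is obtained from a list $\EE_{n-1}$ for $\TT'$ by the substitution $q_{x_1\dots x_{n-1}}\mapsto q_{x_1\dots x_{n-1}A}$. Any choice of cherries and numberings may be used to construct $\EE_{n-1}$.

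\subsection*{Generators of degree 2}
Write an element of $Z_n$ as $(w,y,z)$, with $w\in H^{n-2}$ and $y,z\in H$. Put $s=y+z$ and $\bar s=(s,A,\dots,A)\in H^{n-2}$, and consider
\begin{equation}\label{quadric}
q_{wyz}\,q_{\bar ssA}-q_{wsA}\,q_{\bar syz}.
\end{equation}
This polynomial is zero if $w=\bar s$ or $z=A$. The other elements of $Z_n$ give the list $K$. There are $3(4^{n-3}-1)$ of them for each of the four values of $s$.

\medskip
Thus $|\EE_3|=6$ and $|\EE_n|=6+|\EE_{n-1}|+12(4^{n-3}-1)$, which gives
\begin{equation}\label{count}
|\EE_n|=4^{n-1}-6n+8.
\end{equation}

\begin{lem}\label{general}
For all $n\ge3$, every solution of the logarithmic equations of $\EE_n$ is an edge sum on $\TT$.
\end{lem}

\begin{proof}
We use induction on $n$, starting from Lemma \ref{three}. Let $n\ge4$ and let $u$ be a solution. By \eqref{quadric},
\[
u(w,y,z)=u(w,s,A)+u(\bar s,y,z)-u(\bar s,s,A)
\]
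for all $(w,y,z)\in Z_n$; when $w=\bar s$ or $z=A$ this is trivially true. It suffices to see that each term on the right is an edge sum on $\TT$.

The first term, as a function of $(w,s)\in Z_{n-1}$, solves the logarithmic equations of $\EE_{n-1}$, by the definition of $J(n-1)$. So it is an edge sum on $\TT'$. Each edge of $\TT'$ is an edge of $\TT$, and it receives the same label from $(w,s)$ as from $(w,y,z)$.

The second term, as a function of $(s,y,z)\in Z_3$, solves the logarithmic equations of $\EE_3$, by the definition of $J(3)$. So it is the sum of a function of $s$, a function of $y$ and a function of $z$. The third term is a function of $s$. Since $s,y,z$ are the labels of the three edges at $m$, the lemma follows.
\end{proof}

\begin{thm}\label{main}
The Kimura variety $W_n$ has dimension $6n-9$, and the $4^{n-1}-6n+9$ polynomials
\[
\EE_n\cup\{q_\zero-1\}
\]
vanish on it. Let $p\in W_n$ have no zero coordinate, as is the case for every $p\in(W_n)_+$. Then $W_n$ is smooth at $p$, and these polynomials form a regular sequence and a minimal system of generators for the ideal of $W_n$ in $\OO_p$. In particular, they define $W_n$ as a complete intersection in a Zariski neighborhood of $p$.
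\end{thm}

\begin{proof}
By Lemma \ref{closure}, we may apply Proposition \ref{criterion} with $\psi=\varphi_1$, $X=W_n$, $N=4^{n-1}$ and $d=6n-9$. By \eqref{count} we have $N-d$ binomials. The image of the exponent matrix $M$ of $\varphi_1$ consists of the edge sums \eqref{edgesum} with $t_e(A)=0$ for all $e$.

Let $u$ solve the logarithmic equations. It is an edge sum by Lemma \ref{general}. The logarithmic equation of $q_\zero-1$ gives $\sum_et_e(A)=u(\zero)=0$. Replacing each $t_e$ by $t_e-t_e(A)$ therefore does not change $u$, and shows that $u\in\im M$, as the proposition requires.

The generators are minimal because their number is the codimension. Finally, two ideals of a polynomial ring that agree in $\OO_p$ agree on a neighborhood of $p$, since they are finitely generated.
\end{proof}

The proof also shows that there are no extraneous positive solutions, even far from $W_n$.

\begin{cor}
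Let $q\in\C^{Z_n}$ have real positive coordinates. If $\EE_n\cup\{q_\zero-1\}$ vanishes at $q$, then $q=\varphi_1(P)$ for a unique $P$ with real positive coordinates. In particular, $q\in W_n$.
\end{cor}

\begin{proof}
The vector $\log q$ solves the logarithmic equations. By \eqref{exact} it equals $Mt$ for a unique $t$, which is real because $M$ and $\log q$ are. Take $P=\exp t$.
\end{proof}

\begin{rem}
The recursive step in \cite{CF08} can be read as starting from an arbitrary minimal system of local generators for $W_{n-1}$. That version follows from Theorem \ref{main}. Consider the projection $\pi(q)=(q_{xA})_{x\in Z_{n-1}}$. It sends $\varphi_1(P)$ to the point of $W_{n-1}$ whose parameters on the edge of $\TT'$ ending at $m$ have been multiplied by those of the edge ending at leaf $n-1$. Hence $\pi(W_n)\subseteq W_{n-1}$. On distributions $\pi$ sums out leaf $n$, so it also maps $(W_n)_+$ into $(W_{n-1})_+$.

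By the theorem for $\TT'$, any system of local generators at $\pi(p)$ generates the same ideal as $\EE_{n-1}\cup\{q_\zero-1\}$. Its pullback by $\pi$ thus generates the same ideal of $\OO_p$ as $J(n-1)\cup\{q_\zero-1\}$. If the system is minimal, the number of generators is unchanged as well.
\end{rem}

\begin{rem}\label{quotient}
We have not reproved the global quotient statements \cite[Theorem 3.6 and Corollary 3.7]{CF08}, because they do not hold. The corollary identifies the algebra generated by the coordinates of $\varphi_1$ with the ring of invariants of a group of sign changes of the parameters. The monomial $(P^e_C)^2$ is invariant. It is not in that algebra, since every non-constant coordinate of $\varphi_1$ involves at least two terminal edges. This is the dehomogenized form of the counterexample to the theorem given in \cite[\S2.2]{CFM14}.
\end{rem}

\begin{example}\label{signs}
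The neighborhood in Theorem \ref{main} cannot in general be taken to be the whole torus. For $n=3$, let $q_{ACC}=q_{ATT}=-1$ and let all other coordinates be $1$. The six quartics vanish at this point. The cubic
\[
q_{AAA}q_{CGT}q_{GTC}-q_{ATT}q_{CAC}q_{GGA}
\]
vanishes on $W_3$, because its two monomials use the same letters in each position. It takes the value $2$ at our point, which therefore lies outside $W_3$.
\end{example}

\end{document}
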